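\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{rnss}{Classical real Nullstellensatz}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vm}{\mathbf{m}}

\begin{document}

\title[The real Nullstellensatz for free modules]
{The real Nullstellensatz for free modules\\ from one bordered determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a half-page proof of Cimpri\v c's real Nullstellensatz for
submodules of a free module, and hence of the one-sided real
Nullstellensatz for matrix polynomials. The proof applies the classical
real Nullstellensatz to one ideal and expands one determinant along its
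last column. It needs no induction, no prime ideals or prime submodules,
and no localization.
\end{abstract}

\maketitle

\section{The theorem}

Let $R$ be a finitely generated commutative unital $\RR$-algebra, and let
$V$ be the set of $\RR$-algebra homomorphisms $R\to\RR$. We regard $a\in V$
as a point, write $c(a)$ for the image of $c\in R$, and evaluate vectors and
matrices entrywise. If $R=\RR[x_1,\dots,x_d]$, then $V=\RR^d$. Elements of
$M=R^n$ are rows $\vf=(f_1,\dots,f_n)$, and $u\in\RR^n$ denotes a column.

A submodule $N\subseteq M$ is \emph{real} if
$\sum_i\vm_i\otimes\vm_i\in M\otimes_R N+N\otimes_R M$ implies that all
$\vm_i\in N$. A left ideal $J\subseteq M_n(R)$ is \emph{real} if
$\sum_iH_i^TH_i\in J+J^T$ implies that all $H_i\in J$. The \emph{real
saturations} of $N$ and $J$ are
\begin{align*}
\cE(N)&=\{\vf\in M:\ \vf(a)u=0\text{ whenever }\vg(a)u=0
        \text{ for all }\vg\in N\},\\
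\cE(J)&=\{F\in M_n(R):\ F(a)u=0\text{ whenever }G(a)u=0
        \text{ for all }G\in J\},
\end{align*}
where $(a,u)$ ranges over $V\times\RR^n$.

\begin{theorem}[Cimpri\v c {\cite[Theorems 2 and 3]{C13}}]\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] For every submodule $N$ of $R^n$, the smallest real submodule
containing $N$ is $\cE(N)$.
\item[(ii)] For every left ideal $J$ of $M_n(R)$, the smallest real left
ideal containing $J$ is $\cE(J)$.
\end{enumerate}
\end{theorem}

Apart from elementary linear algebra, we use only the scalar theorem of
Krivine, Dubois and Risler, on which the earlier proofs also rest. An ideal
$I\subseteq R$ is \emph{real} if $\sum_ic_i^2\in I$ implies that all
$c_i\in I$.

\begin{rnss}
If $I$ is a real ideal of $R$, then every element of $R$ that vanishes at
all common zeros of $I$ in $V$ belongs to $I$.
\end{rnss}

For polynomial rings this is \cite[Theorem 4.1.4]{BCR}. The general case
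follows by pulling $I$ back along a surjection $\RR[x_1,\dots,x_d]\to R$.

\section{Earlier proofs, and what is new}

Part (ii) was conjectured, and proved in one variable, by Cimpri\v c,
Helton, McCullough and Nelson \cite[Section 6]{CHMN}. The first general
proof \cite{C13} is an induction on $n$. It performs an elimination for each
entry of each generator of $N$ and transports real radicals from $R^{n-1}$
to $R^n$. A second induction, over powers of an ideal, then treats the locus
where all the entries vanish. Cimpri\v c later developed a method based on
prime submodules \cite{C22a}, and showed in \cite{C22b} that realness can be
weakened to condition (W) below.

The simplest proof known to us is in his two preprints \cite{C26a,C26b} of
October 2026. For a real submodule $N$ and $\vf\notin N$, it runs as follows.
\begin{enumerate}
\item[(a)] The ideal $(N:\vf)=\{c\in R:c\vf\in N\}$ is real
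\cite[Proposition 4.3(a)]{C26a}.
\item[(b)] A minimal prime $\mathfrak p$ over $(N:\vf)$ is chosen, and is
shown by localization to be real \cite[Lemma 2.4]{C26a}.
\item[(c)] The vector $\vf$ lies outside
$K=\{\vm: s\vm\in N+\mathfrak pM\text{ for some }s\notin\mathfrak p\}$
\cite[Lemma 3.1]{C26a}.
\item[(d)] $K$ is a real prime submodule \cite[Lemmas 2.3 and 4.2]{C26a}.
\item[(e)] The quotient $M/K$ is torsionless over $R/\mathfrak p$. With the
scalar theorem, this makes $K$ an intersection of real maximal submodules
\cite[Theorem A(b)]{C26b}.
\item[(f)] Real maximal submodules correspond to pairs consisting of a real
point and a hyperplane \cite[Theorem D]{C26b}.
\end{enumerate}
Those papers also treat non-free modules and sheaves, and \cite{C26c} treats
noncommutative rings. Our comparison concerns Theorem~\ref{main} only.

\medskip
\noindent\textbf{What is new.}
The proof is new; the statement is not. We keep the short observation (a)
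and replace all of (b)--(f) by one determinant, taken at a point where $N$
has largest rank \emph{among the zeros of $(N:\vf)$}. The difficulty in
Theorem~\ref{main} is that the rank of $N$ varies from point to point, and
this choice deals with all ranks at once. The zero set need not be
irreducible, so we never pass to a prime ideal or to its residue field, and
we never have to return from there to real points. The ring $R$, the rank
$n$ and the submodule $N$ stay fixed throughout.

\medskip
\noindent\textbf{Borrowed ideas.}
Step 1 below is (a). Step 3 uses the semiprimeness condition of \cite{C22a}
together with the ideal $(N:\vf)$, as do Aryapoor \cite{Ary} and
\cite[Lemma 3.1]{C26a}. Bordering a largest nonvanishing minor is a
classical device, familiar from McCoy's theorem on linear equations over a
ring \cite{McCoy}. Its $2\times2$ case is the elimination step of
\cite{C13}, and minors have been used to describe prime radicals of
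submodules \cite{PS}. The routine translations in
Section~\ref{deduction} follow \cite{C13}.

\section{The proof}

For a submodule $N\subseteq R^n$ and $a\in V$, put
$N(a)=\{\vg(a):\vg\in N\}$. This is a real vector space of dimension at most
$n$. Note that the rows of the $n\times n$ matrix $\vg^T\vh$ are
$g_1\vh,\dots,g_n\vh$.

\begin{proposition}\label{core}
Let $N$ be a submodule of $R^n$ such that, for all
$\vm_1,\dots,\vm_k\in R^n$,
\begin{equation}\tag{W}
\text{if all rows of }\ \textstyle\sum_i\vm_i^T\vm_i\ \text{ lie in }N,
\text{ then all }\vm_i\in N.
\end{equation}
If $\vf\in R^n$ and $\vf(a)\in N(a)$ for every $a\in V$, then $\vf\in N$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $X\subseteq V$ be the set of common zeros of the ideal
$I=\{c\in R:c\vf\in N\}$. If $s=\sum_ic_i^2\in I$, then the matrix
$\sum_i(c_i\vf)^T(c_i\vf)$ has rows $f_j\,s\vf\in N$, so all $c_i\in I$ by
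(W). Thus $I$ is real, and the classical real Nullstellensatz gives, for
every $c\in R$,
\begin{equation}\label{scalar}
c\vf\in N\iff c\text{ vanishes on }X.
\end{equation}
Taking $c=1$, we see that it suffices to show that $X$ is empty.

\smallskip
\emph{Step 2.} Suppose not, and choose $b\in X$ with $r=\dim N(b)$ as large
as possible. Take $\vg_1,\dots,\vg_r\in N$ whose values at $b$ are linearly
independent. After renumbering the coordinates, the minor
$\delta=\det(g_{ij})_{1\le i,j\le r}$ satisfies $\delta(b)\ne0$. Define
$\vh\in R^n$ by
\[
h_j=\det\begin{pmatrix}
g_{11}&\cdots&g_{1r}&g_{1j}\\
\vdots&      &\vdots&\vdots\\
g_{r1}&\cdots&g_{rr}&g_{rj}\\
f_1   &\cdots&f_r   &f_j
\end{pmatrix},\qquad j=1,\dots,n.
\]
(If $r=0$, then $\delta=1$ and $\vh=\vf$.) The cofactors of the last column
do not depend on $j$, so expansion along that column gives
\begin{equation}\label{cramer}
\vh-\delta\vf\in R\vg_1+\dots+R\vg_r\subseteq N.
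\end{equation}
For $a\in X$, the $r+1$ vectors $\vg_1(a),\dots,\vg_r(a),\vf(a)$ lie in
$N(a)$, which has dimension at most $r$, so they are linearly dependent.
Hence every $h_j$ vanishes on $X$.

\smallskip
\emph{Step 3.} By \eqref{scalar} we have $h_j\vf\in N$, and so
$h_j\vh\in N$ by \eqref{cramer}, for every $j$. These are the rows of
$\vh^T\vh$, so $\vh\in N$ by (W). Now \eqref{cramer} gives
$\delta\vf\in N$, and \eqref{scalar} gives $\delta(b)=0$, a contradiction.
\end{proof}

\section{Deduction of Theorem \ref{main}}\label{deduction}

It remains to unwind the definitions. Let $\ve_1,\dots,\ve_n$ be the
standard basis of $M$. For a submodule $N$, let $J_N\subseteq M_n(R)$ be the
left ideal of matrices whose rows all lie in $N$. Identify $M\otimes_RM$
with $M_n(R)$ by $\vg\otimes\vh\mapsto\vg^T\vh$. The matrix with rows
$\vm_1,\dots,\vm_n$ is $\sum_j\ve_j^T\vm_j$, so $M\otimes N$ becomes $J_N$
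and $N\otimes M$ becomes $J_N^T$. Thus $N$ is real if and only if
\begin{equation}\label{real}
\textstyle\sum_i\vm_i^T\vm_i\in J_N+J_N^T
\quad\Longrightarrow\quad\text{all }\vm_i\in N.
\end{equation}
In particular, every real submodule satisfies (W).

\begin{proof}[Proof of (i)]
Clearly $\cE(N)$ is a submodule containing $N$. To see that it is real, let
$\sum_i\vm_i^T\vm_i=A+B^T$ with $A,B\in J_{\cE(N)}$. If $N(a)u=0$, then
$A(a)u=B(a)u=0$, so
\[
\textstyle\sum_i(\vm_i(a)u)^2=u^TA(a)u+(B(a)u)^Tu=0.
\]
Hence all $\vm_i\in\cE(N)$.

Now let $N'\supseteq N$ be real and let $\vf\in\cE(N)$. For each $a\in V$,
every linear form that vanishes on $N(a)$ vanishes at $\vf(a)$, so
$\vf(a)\in N(a)\subseteq N'(a)$. Proposition~\ref{core}, applied to $N'$,
gives $\vf\in N'$.
\end{proof}

\begin{proof}[Proof of (ii)]
Left multiplication by the matrix unit $\ve_i^T\ve_j$ moves row $j$ to
position $i$ and makes the other rows zero. Hence every left ideal $J$
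equals $J_N$ for the submodule $N=\{\vm:\ve_1^T\vm\in J\}$. So
$N\mapsto J_N$ is a bijection from submodules to left ideals that preserves
inclusion in both directions.

If $H$ has rows $\vm_1,\dots,\vm_n$, then $H^TH=\sum_j\vm_j^T\vm_j$.
Conversely, $\vm^T\vm=H^TH$ for $H=\ve_1^T\vm$. By \eqref{real}, therefore,
$J_N$ is real if and only if $N$ is real. Finally $\cE(J_N)=J_{\cE(N)}$,
because a matrix annihilates $u$ exactly when all its rows do. So (ii)
follows from (i).
\end{proof}

\section{Two remarks}

\noindent\textbf{1.}
The proof is valid word for word over any real closed field. It also shows
that a submodule satisfying (W) equals its saturation and is therefore real.
So it recovers the strengthening in \cite{C22b} at no extra cost; see also
\cite[Theorem C]{C26a}.

\medskip
\noindent\textbf{2.}
Steps 2 and 3 use only \eqref{scalar} and the case $k=1$ of (W), which is the
definition of a \emph{semiprime} submodule in \cite{C22a}. They remain valid
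for any commutative ring $R$ and any set $V$ of homomorphisms from $R$ to
fields, if $N(a)$ is read as the linear span of the vectors $\vg(a)$,
$\vg\in N$.

For semiprime $N$ the ideal $(N:\vf)$ is radical, since $c^2\vf\in N$ gives
$(cf_j)(c\vf)\in N$ for all $j$ and hence $c\vf\in N$. Therefore
\eqref{scalar} holds when $V$ consists of the maps
$R\to\operatorname{Frac}(R/\mathfrak p)$ for all primes $\mathfrak p$. By
Hilbert's Nullstellensatz, it also holds when $R$ is finitely generated over
an algebraically closed field and $V$ is its set of rational points. In both
cases we obtain
\[
N=\{\vf\in R^n:\ \vf(a)\in N(a)\text{ for all }a\in V\}.
\]
These are the prime decomposition theorem and the Nullstellensatz of
\cite{C22a} for semiprime submodules of $R^n$.

\begin{thebibliography}{99}

\bibitem{Ary} M. Aryapoor, \emph{A new notion of semiprime submodules},
arXiv:2412.08153.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic
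Geometry}, Ergeb. Math. Grenzgeb. (3) 36, Springer, 1998.

\bibitem{C13} J. Cimpri\v c, \emph{A Real Nullstellensatz for free modules},
J. Algebra 396 (2013); arXiv:1302.2358.

\bibitem{C22a} J. Cimpri\v c, \emph{Prime and semiprime submodules of $R^n$
and a related Nullstellensatz for $M_n(R)$}, J. Algebra Appl. (2022);
arXiv:2102.04786.

\bibitem{C22b} J. Cimpri\v c, \emph{Matrix versions of real and quaternionic
Nullstellens\"atze}, J. Algebra (2022).

\bibitem{C26a} J. Cimpri\v c, \emph{Semiprime and real submodules of
arbitrary modules are intersections of prime and real prime submodules},
arXiv:2610.15869.

\bibitem{C26b} J. Cimpri\v c, \emph{Hilbert's Nullstellensatz and the real
Nullstellensatz for modules and sheaves}, arXiv:2610.15887.

\bibitem{C26c} J. Cimpri\v c, \emph{Rings in which every semiprime left
ideal is an intersection of prime left ideals}, arXiv:2611.03967.

\bibitem{CHMN} J. Cimpri\v c, J. W. Helton, S. McCullough and C. Nelson,
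\emph{A noncommutative real Nullstellensatz corresponds to a noncommutative
real ideal: algorithms}, Proc. Lond. Math. Soc. 106 (2013); arXiv:1105.4150.

\bibitem{McCoy} N. H. McCoy, \emph{Rings and Ideals}, Carus Mathematical
Monographs 8, Mathematical Association of America, 1948.

\bibitem{PS} D. Pusat-Y{\i}lmaz and P. F. Smith, \emph{Radicals of
submodules of free modules}, Comm. Algebra 27 (1999), 2253--2266.

\end{thebibliography}

\end{document}
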